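\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand\G{\mathcal G}
\newcommand\V{\mathcal V}
\newcommand\E{\mathcal E}
\newcommand\T{\mathcal T}
\newcommand\Z{\mathbf Z}
\newcommand\Ftwo{\mathbf F_2}
\newcommand\VE{\mathcal{VE}}
\newcommand\PD{\mathrm{PD}}
\newcommand\HX{\mathit{HX}}
\newcommand\csub{\subset_c}
\newcommand\ceq{=_c}
\newcommand\bdy{\partial}

\begin{document}

\title{Finite depth Bass--Serre trees:\\ a short proof of quasi-isometric rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mosher, Sageev and Whyte studied finite depth graphs of groups whose maximal
vertex groups satisfy coarse Poincar\'e duality and the crossing graph
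condition. They proved that every group quasi-isometric to the fundamental
group has a splitting of the same kind, and that quasi-isometries coarsely
preserve vertex and edge spaces. We give a short proof of both statements in
their original generality. Vertex spaces are controlled by one separation lemma
for mod~2 cycles, edge spaces by two-coloring a path, and the splitting comes
from nested cuts in a graph. The proof uses neither tracks nor the rigidity
theorem for quasi-actions on bounded valence trees.
\end{abstract}

\section{Introduction}

A splitting of a finitely generated group often leaves a trace in the large
scale geometry of the group. One would like to know when this trace forces every
quasi-isometric group to split in the same way.

Stallings' theorem \cite{Sta} settles the case of finite edge groups. Kapovich
and Leeb \cite{KL} treated the torus decomposition of a Haken manifold, Farb and
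Mosher \cite{FM99} the solvable Baumslag--Solitar groups, and Papasoglu
\cite{Pap05} splittings over two-ended groups. Mosher, Sageev and Whyte first
dealt with graphs of coarse Poincar\'e duality groups of a single dimension
\cite{MSW1}. In the memoir \cite{MSW2} they went on to graphs of groups of finite
depth, in which the dimensions may vary. This paper gives a new and much shorter
proof of the main theorems of that memoir.

\subsection{The methods of proof: a special case}

Take one of the motivating examples of \cite{MSW2}, an amalgam $A*_\Z B$ of
fundamental groups of closed hyperbolic $n$-manifolds, $n\ge3$. Its Bass--Serre
complex is made of copies of $\mathbf H^n$ joined by strips.

\paragraph{Vertex rigidity.} A copy $P$ of $\mathbf H^n$ carries a mod~2
fundamental cycle. Cut this cycle in two along the image of a strip under a
quasi-isometry. The common boundary of the pieces is an $(n-1)$-cycle lying near
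a line, so it bounds a chain close to its own support. Capping off the pieces
gives two cycles whose sum is the fundamental cycle. One of them is nonzero in
homology and therefore passes near every point of $P$. So $P$ lies on one side of
the strip, with a uniform error. This holds for every strip, and so $P$ lies near
the image of a vertex space.

\paragraph{Tree rigidity.} A quasi-isometric group $H$ thus permutes the vertices
of the Bass--Serre tree $T$, although it may not preserve the edges. The union of
the $H$-translates of $T$ is a graph on which $H$ acts. It has $T$ as a spanning
tree, and each edge of $T$ determines a cut of bounded size. An invariant nested
family of such cuts gives a tree on which $H$ acts.

\subsection{The general setting}\label{Setting}

The following definitions are those of \cite{MSW2}. A finite graph of groups $\G$
has \emph{finite type} if its vertex groups are finitely presented and its edge
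groups finitely generated. It is \emph{irreducible} if no edge with distinct
endpoints has a surjective edge-to-vertex map. Let $X\to T$ be its Bass--Serre
tree of spaces and $\VE(T)$ the set of vertices and edges of $T$. Each
$a\in\VE(T)$ has a vertex or edge space $X_a$ and a stabilizer $G_a$ in
$G=\pi_1\G$.

Write $A\csub B$ if $A$ lies in a bounded neighborhood of $B$, and $A\ceq B$ if
also $B\csub A$. The \emph{depth} of $a$ is the supremum of the lengths of chains
of strict coarse inclusions of vertex and edge spaces ascending from $X_a$. We say
$\G$ has \emph{finite depth} if depths are bounded. A \emph{raft} is a class of
depth zero elements of $\VE(T)$ under the relation $X_a\ceq X_b$. (We do not need
the rafts of positive depth considered in \cite{MSW2}.)

A finitely generated group has \emph{coarse finite type} if it is quasi-isometric
to a uniformly contractible, finite dimensional CW complex $M$ of bounded
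geometry. It is \emph{coarse $\PD(n)$} \cite{KK} if $M$ can be chosen of dimension
$n$, with chain maps $C_*(M)\rightleftarrows C_c^{n-*}(M)$ that are inverse up to
chain homotopy, where the maps and homotopies move supports a bounded distance.
Finite groups are coarse $\PD(0)$.

Suppose that the single vertex $v$ is a raft and $G_v$ is coarse $\PD(n)$. A
\emph{wall} at $v$ is an incident edge space whose group is coarse $\PD(n-1)$. The
\emph{crossing graph} $\epsilon_v$ has a vertex for each wall. Two walls are
adjacent if they cross each other in $X_v$, or if some incident edge space crosses
both (see Section~\ref{BassSerre}). The \emph{crossing graph condition} says that
every incident edge space which coarsely separates $X_v$ is a wall, and that
$\epsilon_v$ is connected or empty.

\subsection{Statements of results}

The hypotheses are:
\begin{enumerate}
\item[(1)] $\G$ is irreducible, of finite type, and of finite depth.
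\item[(2)] No raft is a line.
\item[(3)] The depth zero vertex groups are coarse $\PD$.
\item[(4)] The crossing graph condition holds at each one vertex raft.
\item[(5)] All vertex and edge groups have coarse finite type.
\end{enumerate}
We prove the following, which are Theorems 1.5, 1.6 and 1.7 of \cite{MSW2}. The
second is stated there with (5) as an additional hypothesis.

\begin{theorem}[Quasi-isometric rigidity]\label{QI}
Suppose $\G$ satisfies (1)--(5). Every finitely generated group quasi-isometric
to $\pi_1\G$ is the fundamental group of a graph of groups satisfying (1)--(5),
each of whose vertex and edge groups is quasi-isometric to a vertex or edge group
of $\G$.
\end{theorem}

\begin{theorem}[Quasi-isometric classification]\label{Classes}
Suppose $\G,\G'$ satisfy (1)--(4) and have Bass--Serre trees of spaces $X\to T$,
$X'\to T'$. For all $K,C$ there are $K',C'$ with the following property. For each
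$K,C$ quasi-isometry $f\colon X\to X'$ there is a $K',C'$ quasi-isometry
$f_\#\colon\VE(T)\to\VE(T')$ such that $f(X_a)$ is within Hausdorff distance $C'$
of $X'_{f_\#a}$ for every $a$, and every $X'_{a'}$ is within Hausdorff distance
$C'$ of some $f(X_a)$.
\end{theorem}

\begin{theorem}[Graphs of coarse $\PD$ groups]\label{PDgraphs}
Finite, irreducible graphs of coarse $\PD$ groups satisfying (2) and (4) have
fundamental groups forming a class closed under quasi-isometry. Quasi-isometries
between such groups coarsely respect vertex and edge spaces.
\end{theorem}

\paragraph{Relations with earlier work.} The closest work is \cite{MSW2} itself,
which contains the only other proof of these theorems known to us. We keep its
division into three stages. We also take from it the downward induction on
dimension, the argument orienting edges toward a sink, the use of a vertex space
beyond an edge to exploit the crossing graph, and the reassembly of the tree one
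depth at a time. Each stage becomes simpler.
\begin{itemize}
\item One separation lemma, with uniform constants built in, replaces the limiting
argument and most of the case analysis of depth zero vertex rigidity. It handles
bushy rafts too, so the rigidity theorems of \cite{FM00,MSW1} are not quoted.
\item The passage from vertex spaces to edge spaces takes one paragraph, with no
induction on depth.
\item A combinatorial proposition on spanning trees replaces the construction of a
2-complex, its minimal tracks, and the main theorem of \cite{MSW1}.
\end{itemize}
We also check in detail that the new splitting inherits (2) and (4).

Coarse separation arguments go back to Farb and Schwartz \cite{FS} and Kapovich
and Kleiner \cite{KK}, and Lemma~\ref{Jordan} is a variant of their coarse Jordan
theorem. Papasoglu \cite{Pap07} and Margolis \cite{Mar} used such arguments to
produce a single splitting under weaker hypotheses. Like Margolis we work mod~2,
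and with unions of complementary components. Treating the preimage of a line as a
manifold is an idea of Farb and Mosher \cite{FM00}. The sets of ends in
Section~\ref{TreeProof} are the quasi-edges of \cite{MSW1}. Lemma~\ref{Nested} is
due to Dicks and Dunwoody \cite{DD}. We include a proof, assembled from arguments
of Bergman \cite{Ber}, Thomassen and Woess \cite{TW}, and Dunwoody and Kr\"on
\cite{DK,Kro}.

Apart from standard facts of coarse geometry, we assume only Bass--Serre theory,
the method of acyclic carriers, and the construction of the tree dual to a nested
family of sets.

\subsection{Structure of the paper}

Section~\ref{Prelim} fixes the language. Sections~\ref{VR}, \ref{VER}
and~\ref{TR} prove depth zero vertex rigidity, vertex--edge rigidity and tree
rigidity. Section~\ref{Main} deduces the main theorems.

\section{Preliminaries}\label{Prelim}

\subsection{Coarse language}

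Our spaces are vertex sets of connected graphs of bounded valence, and $N_r$
denotes the closed $r$-neighborhood. A constant is \emph{uniform} if it depends
only on the graphs of groups and ambient spaces under discussion and on
quasi-isometry constants. In the conclusion of a lemma it may also depend on the
constants implicit in the hypotheses. \emph{Near} means within a uniform distance.
We write
\begin{itemize}
\item $A\preceq B$ if $A\subset N_r(B)$ for a uniform $r$, and $A\approx B$ if
$A\preceq B\preceq A$;
\item $A\sqcap B\preceq Z$ if for each $r$ we have
$N_r(A)\cap N_r(B)\subset N_{r'}(Z)$, where $r'$ depends only on $r$ and uniform
constants.
\end{itemize}
When a lemma is applied to a single configuration whose constants we do not
control, $\preceq$ is read as $\csub$.

For $V\subset P$ put $V^*=P-V$. We say that $V$ has \emph{frontier in $Z$} if
$V\sqcap V^*\preceq Z$. A set $A$ \emph{lies on one side} of $U\subset X$ if
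$A\preceq U$ or $A\preceq X-U$.

\begin{lemma}\label{Subgroups}
For subgroups $J,L$ of a finitely generated group, $N_r(J)\cap N_r(L)\csub J\cap L$.
Hence $J\csub L$ if and only if $J\cap L$ has finite index in $J$.
\end{lemma}

\begin{proof}
The pairs $(j,l)\in J\times L$ with $d(j,l)\le2r$ fall into finitely many orbits
under $J\cap L$, because $j^{-1}l$ determines the orbit. For the second statement,
a set is coarsely contained in a subgroup exactly when finitely many right cosets
cover it.
\end{proof}

\subsection{Bass--Serre trees and Bass--Serre complexes}\label{BassSerre}

We take for $X$ the 1-skeleton of the Bass--Serre complex \cite{SW}, subdivided
along the edge spaces, and we view $\VE(T)$ as the vertex set of the barycentric
subdivision of $T$. The projection $p\colon X\to\VE(T)$ is equivariant and
1-Lipschitz. Each fiber $X_a$ is connected and $G_a$-cocompact, so its path metric
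and the ambient metric bound each other. If $e$ is incident to $v$ then
$X_e\preceq X_v$. For $A\subset T$ put $X_A=p^{-1}(A)$. Then
\begin{equation}\label{Between}
X_A\sqcap X_B\preceq X_a\quad\text{if every path from $A$ to $B$ passes through $a$.}
\end{equation}

The midpoint of an edge $e$ cuts $T$ into two \emph{sides}, whose preimages are
the \emph{half-spaces} of $e$. They have frontier in $X_e$. A set \emph{lies on one
side of $e$} if it lies near one of them.

There are finitely many orbits of vertices, edges and sides, so a choice made for
orbit representatives and then translated gives uniform constants. For example,
under (1) every $X_a$ lies near a depth zero vertex space. If a vertex $v$ has
positive depth, then $X_v\approx X_e$ for the first edge $e$ on a path to such a
vertex, by \eqref{Between}.

Regard an incident edge space $Z=X_e$ as a subset of $X_v$. A component of
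$X_v-N_r(Z)$ is \emph{deep} if it is not coarsely contained in $Z$, and $Z$
\emph{coarsely separates} $X_v$ if there are at least two deep components for some
$r$. The components fall into finitely many $G_e$-orbits, so those that are not
deep all lie in one neighborhood of $Z$. For a wall and large $r$ there are exactly
two deep components \cite{KK}, and $A$ \emph{crosses} the wall if it has points
arbitrarily far from $Z$ in both. Equivalently, there is $W\subset X_v$ with
frontier in $Z$ such that $A$ is coarsely contained in neither $W$ nor $W^*$. We
use only this second form. It is invariant under quasi-isometry and persists when
$A$ is enlarged.

\begin{lemma}\label{Rafts}
Assume (1). A raft is a subtree of bounded valence without leaves. It is a point,
a line, or \emph{bushy}, meaning that its vertices of valence at least $3$ are
coarsely dense. Adjacent $a,b$ in a raft satisfy $X_a\approx X_b$.
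\end{lemma}

\begin{proof}
A raft $R$ is convex by \eqref{Between}. The edges of $R$ at a vertex $w$ have
stabilizers of finite index in $G_w$, which gives bounded valence and the last
statement. If $e$ is such an edge, irreducibility provides a translate $ge\ne e$
at $w$. It has depth zero and so lies in $R$. Finally, an element moving one point
of $R$ into $R$ preserves $R$. So the stabilizer of $R$ is cocompact on $R$, and
the trichotomy follows.
\end{proof}

\begin{lemma}\label{TwoSides}
Assume (1). Each side $\Sigma$ of each edge $e$ contains a depth zero vertex $u$
with $X_e\preceq X_u$.
\end{lemma}

\begin{proof}
It suffices to obtain $X_e\csub X_u$. Let $w$ be the endpoint of $e$ in $\Sigma$.
Choose $u$ of depth zero with $X_w\csub X_u$, and suppose $u\notin\Sigma$. If there
is $g\in G_w-G_e$, then $gu\in\Sigma$ and $X_w=gX_w\csub X_{gu}$.

Otherwise $G_w=G_e$, and by irreducibility some $t\in G$ takes the other endpoint
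of $e$ to $w$. Then $t$ translates along an axis through $e$ into $\Sigma$, and
$X_w\csub t^{-1}X_w$. By finite depth this is a coarse equivalence. Hence
$X_w\ceq t^iX_w\csub X_{t^iu}$, and $t^iu\in\Sigma$ for large $i$.
\end{proof}

\begin{lemma}\label{Induced}
Let $f\colon X\to X'$ be a quasi-isometry and $R\subset T$, $R'\subset T'$
subtrees. Suppose that for each $a\in\VE(R)$ there is $a'\in\VE(R')$ with
$f(X_a)\approx X'_{a'}$, and for each $a'$ there is such an $a$. Then
$a\mapsto a'$ is a uniform quasi-isometry.
\end{lemma}

\begin{proof}
Adjacent elements have spaces passing near each other, and
$d(a,b)\le d(X_a,X_b)$. So the maps in the two directions are coarsely Lipschitz
and coarsely inverse.
\end{proof}

\subsection{Coarse $\PD(n)$ spaces and narrow sets}

A \emph{$k$-chain} $z$ is a set of $(k+1)$-tuples in $X$, called simplices, whose
diameters are bounded. Chains are added mod~2 and have the usual boundary. In
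negative degrees the only chain is $0$. The \emph{support} $|z|$ is the set of
points occurring in $z$. The chain lies \emph{along} $Z$ if $|z|\csub Z$, and its
\emph{size} is then the least $r$ that bounds the diameters and satisfies
$|z|\subset N_r(Z)$. Let $\HX_k(Z)$ be the homology of the chains along $Z$. This is
the mod~2 coarse homology of $Z$ (see \cite{Roe}), and it depends only on the coarse
equivalence class of $Z$.

In statements about a cycle $z$, uniform constants may depend on its size. Call $z$
\emph{locally trivial} if it bounds a chain of uniform size supported near $|z|$.
Moving all points a bounded distance changes $z$ by the boundary of such a chain.
So a cycle along $Z$ may be pushed into $Z$, and the following notions are carried
over by quasi-isometries.

\begin{definition}
A set $Z$ is \emph{$k$-narrow} if $\HX_k(Z)$ has at most two elements, every cycle
representing $0$ is locally trivial, and every other $k$-cycle $z$ along $Z$
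satisfies $Z\preceq|z|$. A $k$-narrow set is \emph{$k$-null} if $\HX_k(Z)=0$. It is
a \emph{$k$-plate} if it has a \emph{fundamental cycle}, meaning a cycle of uniform
size that is nonzero in $\HX_k(Z)$.
\end{definition}

\begin{lemma}\label{Subsets}
If $Z$ is $k$-narrow and $Q\preceq Z$, then $Q$ is $k$-narrow, and it is $k$-null
if $Z$ is. If $Q$ is not $k$-null then $Q\ceq Z$. If $Q$ is a $k$-plate then
$Q\approx Z$.
\end{lemma}

\begin{proof}
A cycle along $Q$ that vanishes in $\HX_k(Z)$ is locally trivial, so it vanishes in
$\HX_k(Q)$. Any other cycle $z$ along $Q$ satisfies $Q\preceq Z\preceq|z|\csub Q$.
\end{proof}

\begin{lemma}\label{Duality}
Let $G_a$ be coarse $\PD(n)$ and $Q=X_a$. Then $Q$ is an $n$-plate and is $k$-null
for $k>n$. Moreover, for each $(n-1)$-cycle $z$ along $Q$ there is $V\subset Q$ with
frontier in $|z|$ such that $z$ is locally trivial if $V\preceq|z|$ or
$V^*\preceq|z|$.
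\end{lemma}

\begin{proof}
Identify $Q$ coarsely with the complex $M$ of Section~\ref{Setting}. Reduce the
duality maps mod~2. They move supports a bounded distance, so they extend to
infinite chains and cochains. Since $M$ is uniformly contractible, acyclic carriers
give a chain homotopy equivalence between chains in $Q$ and infinite cellular chains
of $M$. Composing, we obtain chain maps $D$ from $k$-chains to $C^{n-k}(M;\Ftwo)$
and $\bar D$ in the other direction, inverse up to chain homotopy. For all these
maps and homotopies, the displacement of supports and the size of the output are
bounded in terms of the size of the input. In particular a $k$-cycle $z$ differs
from $\bar DDz$ by the boundary of a chain of uniform size near $|z|$.

If $k>n$ then $Dz=0$, so $z$ is locally trivial. If $k=n$, then $Dz$ is a
$0$-cocycle, hence a constant, and it depends only on the class of $z$. If $Dz=0$
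then $z$ is locally trivial, and if $Dz=1$ then $Q\preceq|z|$. The cycle $\bar D1$
is fundamental.

If $k=n-1$, then $Dz=\delta1_V=\delta1_{V^*}$ for some set $V$ of vertices, as $M$
is acyclic. This $V$ has frontier in $|z|$. The last statement follows from
$\bar DDz=\bdy\bar D1_V=\bdy\bar D1_{V^*}$.
\end{proof}

\section{Depth Zero Vertex Rigidity}\label{VR}

In this section and the next, $\G$ and $\G'$ satisfy (1)--(4), and
$f\colon X\to X'$ is a quasi-isometry. Using a coarse inverse of $f$, we regard the
vertex and edge spaces of $X'$ as subsets of $X$. The roles of $X$ and $X'$ are
symmetric.

\begin{theorem}[Depth Zero Vertex Rigidity]\label{Vertex}
Every vertex space of $X$ lies near a vertex space of $X'$. If $v$ has depth zero,
then $X_v\approx X'_{v'}$ for some vertex $v'$.
\end{theorem}

\subsection{Cores}

A \emph{core} is a one vertex raft, or a line in a bushy raft. Its \emph{dimension}
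is $n$ if it is a vertex with coarse $\PD(n)$ group, or a line with coarse
$\PD(n-1)$ vertex groups. The \emph{dimension} of a depth zero vertex is the common
dimension of the cores in its raft.

\begin{proposition}\label{Cores}
\leavevmode
\begin{enumerate}
\item[(a)] Each side of each edge $e$ contains a core $\Gamma$ with a vertex $w$
such that $X_e\preceq X_w$.
\item[(b)] If $\Gamma$ is a core of dimension $n$, then $X_\Gamma$ is an $n$-plate.
\item[(c)] If $\Gamma$ is a core of dimension $n$, and $X_e\preceq X_w$ for a vertex
$w\in\Gamma$, then $X_e$ is $(n-1)$-narrow and is $k$-null for $k\ge n$.
\item[(d)] At a one vertex raft of dimension $n$, every incident edge space that is
not a wall is $(n-1)$-null.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take the raft of the vertex given by Lemma~\ref{TwoSides}. If it is bushy, its
intersection with the given side contains a line. Make this choice for one side in
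each orbit, and translate.

(b) For a vertex this is Lemma~\ref{Duality}. Let $\Gamma$ be a line with
consecutive vertices $w_i$, and put $Q_i=X_{w_i}$. The $Q_i$ are $n$-null
$(n-1)$-plates with $Q_i\approx Q_{i+1}$, so they share one group
$\HX_{n-1}=\Ftwo$. Write each chain $b$ along $X_\Gamma$ as $\sum b_i$, where $b_i$
consists of the simplices whose first vertex projects to $[w_i,w_{i+1})$ under
$X\to T\to\Gamma$. By \eqref{Between}, $|b_i|\preceq Q_i$.

If $b$ is an $n$-cycle, put
\[
s_i=\bdy\sum_{j\ge i}b_j=\bdy\sum_{j<i}b_j .
\]
This is a cycle near $Q_i$, supported in $|b|$. Since $s_i+s_{i+1}=\bdy b_i$, its
class $s(b)\in\Ftwo$ does not depend on $i$. If $b=\bdy a$ for a chain $a$ along
$X_\Gamma$, then $s_0$ bounds the chain $\sum_{j\ge0}(b_j+\bdy a_j)$ along $Q_0$. So
$s$ is a homomorphism on $\HX_n(X_\Gamma)$.

If $s(b)=1$, then $Q_i\preceq|s_i|$ for all $i$, so $X_\Gamma\preceq|b|$. If
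$s(b)=0$, write $s_i=\bdy t_i$ with $t_i$ near $|s_i|$. The $n$-cycles
$b_i+t_i+t_{i+1}$ lie near $Q_i$, so they are locally trivial, with constants
independent of $i$. They lie near $|b|$ and their sum is $b$, so $b$ is locally
trivial.

Finally, take fundamental cycles $z_i$ of the $Q_i$ and write
$z_i+z_{i+1}=\bdy y_i$ with $y_i$ of uniform size along $Q_i$. Then $\sum y_i$ is a
cycle of uniform size, and its image under $s$ is $[z_0]=1$.

(d) Let $v$ be the vertex, $Z=X_e$ the edge space, and $z$ an $(n-1)$-cycle along
$Z$. Take $V\subset X_v$ as in Lemma~\ref{Duality}. For a uniform $r$, each
component of $X_v-N_r(Z)$ lies in $V$ or in $V^*$. By (4) at most one is deep, and
we may suppose that $V$ contains no deep component. Then $V\subset N_{r'}(Z)$ for a
uniform $r'$. As $G_e$ has infinite index in $G_v$, some point of $X_v$ lies outside
$N_{r'}(Z)$. Its $G_e$-orbit lies in $V^*$ and passes near every point of $Z$. Hence
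$V\preceq V^*$, so $V\preceq|z|$, and $z$ is locally trivial.

(c) If $\Gamma$ is a line, apply Lemmas~\ref{Subsets} and~\ref{Duality} to $X_w$.
Suppose $\Gamma=\{w\}$. By \eqref{Between} and Lemma~\ref{Subsets} we may assume that
$e$ is incident to $w$. Since $X_e$ is not coarsely equivalent to $X_w$, the same two
lemmas show that it is $k$-null for $k\ge n$. It is $(n-1)$-narrow by
Lemma~\ref{Duality} if it is a wall, and by (d) if not.
\end{proof}

\subsection{Separating a plate}

\begin{lemma}[Separation]\label{Jordan}
Let $P$ be an $n$-plate and let $Z$ be $(n-1)$-narrow. To the sets $V\subset P$ with
frontier in $Z$ one can assign numbers $\theta(V)\in\Ftwo$, additive under disjoint
union and with $\theta(P)=0$, so that:
\begin{itemize}
\item if $\theta(V)=0$, then $P\preceq V$ or $P\preceq V^*$;
\item if $\theta(V)=1$, then $Z$ is not $(n-1)$-null, $Z\preceq V$ and
$Z\preceq V^*$, and neither $V$ nor $V^*$ is coarsely dense in $P$.
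\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a fundamental cycle supported in $P$, and let $c_V$ consist of its
simplices with first vertex in $V$. The cycle $z=\bdy c_V=\bdy c_{V^*}$ lies near both
$V$ and $V^*$, hence near $Z$. Let $\theta(V)$ be its class in $\HX_{n-1}(Z)$. This is
additive, and $\theta(P)=0$.

If $\theta(V)=0$, then $z=\bdy b$ with $b$ near $|z|$. The cycles $c_V+b$ and
$c_{V^*}+b$ lie near $V$ and $V^*$ respectively, and their sum is $c$. One of them is
nonzero in $\HX_n(P)$, and $P$ lies near its support.

If $\theta(V)=1$, then $Z\preceq|z|$, so $Z$ lies near both $V$ and $V^*$. If $V^*$
were coarsely dense we would have $V\csub Z$. Then $c_V$ would be a chain along $Z$,
giving $\theta(V)=0$. The same applies with $V$ and $V^*$ exchanged.
\end{proof}

We draw two consequences. The first says that an edge space cannot be cut from one
side.

\begin{lemma}\label{Edge}
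Suppose $U\subset X$ has frontier in $Z$, and $Z$ lies on one side of an edge $e$.
Then $X_e$ lies on one side of $U$.
\end{lemma}

\begin{proof}
Take a core $\Gamma$ in the opposite side of $e$, as in Proposition~\ref{Cores}(a).
Let $n$ be its dimension and $P=X_\Gamma$. Then $X_e$ is $(n-1)$-narrow and lies near
$P$. Since $Z\sqcap P\preceq X_e$, the set $V=U\cap P$ has frontier in $X_e$. In
either case of Lemma~\ref{Jordan}, $X_e\preceq V$ or $X_e\preceq V^*$.
\end{proof}

\begin{lemma}\label{Crossing}
Let $v$ be a one vertex raft of dimension $n$. Let $V\subset X_v$ have frontier in an
$(n-1)$-narrow set $Z$, with $\theta(V)=1$. Suppose that for some $r$ every edge space
at $v$ is \emph{positive}, meaning contained in $N_r(V)$, or \emph{negative}, meaning
contained in $N_r(V^*)$. Then $v$ has no walls.
\end{lemma}

\begin{proof}
We first show that a set $A$ crossing a positive wall $B$ is not negative. Choose
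$W\subset X_v$ with frontier in $B$ such that $A$ is coarsely contained in neither $W$
nor $W^*$. A point near $V^*$ and $B$ is near $V^*$ and $V$, hence near $Z$. So
$V^*\cap W$ and $V^*\cap W^*$ have frontier in $Z$. Their values of $\theta$ add up to
$\theta(V^*)=1$, so we may suppose that
\[
\theta(V^*\cap W)=1,\qquad \theta(V^*\cap W^*)=0 .
\]
The first equation gives $Z\csub W$. The set $V^*\cap W^*$ is not coarsely dense,
because $V^*$ is not. By the second equation its complement is coarsely dense, and so
$V^*\cap W^*\csub Z$. Therefore $V^*\csub W$, and $A$ is not negative. By symmetry, a
set crossing a negative wall is not positive.

It follows that no edge of $\epsilon_v$ joins a positive wall to a negative one: the
two cannot cross each other, and an edge space crossing both would be neither positive
nor negative.

Now suppose there is a wall. Its $G_v$-translates pass near every point of $X_v$, and
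neither $V$ nor $V^*$ is coarsely dense. So some wall is not negative and some wall is
not positive. A path between them in $\epsilon_v$ has an edge joining a positive wall
to a negative one, a contradiction.
\end{proof}

\subsection{Proof of the Depth Zero Vertex Rigidity Theorem}

For the first statement it is enough to treat a depth zero vertex $v$. We argue by
downward induction on its dimension $n$, for both trees at once. Only finitely many
dimensions occur, so constants remain uniform. We will prove:
\begin{equation}\label{OneSide}
\text{$X_v$ lies on one side of every edge $e'$ of $T'$.}
\end{equation}
Granting this, direct each edge of $T'$ toward a half-space near which $X_v$ lies.
There is no infinite directed ray, since the half-spaces along it would move
arbitrarily far from a fixed point of $X_v$. So there is a sink $v'$. Every point of
$X_v$ lies in $X'_{v'}$ or near an incident edge space. Thus $X_v\preceq X'_{v'}$.

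To prove \eqref{OneSide}, put $Z=X'_{e'}$ and let $U$ be the preimage under $f$ of a
half-space of $e'$. Then $U$ has frontier in $Z$, and it suffices to show that $X_v$
lies on one side of $U$. By Proposition~\ref{Cores}, there is a core $\Gamma'$ in a side
of $e'$, of dimension $m$ say, with a vertex $w'$ such that $Z\preceq X'_{w'}$. There
are two possibilities.
\begin{itemize}
\item[(A)] $m>n$. By induction, $Z\preceq X'_{w'}\preceq X_u$ for a vertex $u$ of $T$.
\item[(B)] $m\le n$. Then $Z$ is $(n-1)$-narrow, and it is $(n-1)$-null if $m<n$.
\end{itemize}

\paragraph{Case 1: the raft of $v$ is bushy.} Let $e$ be an edge of the raft at $v$,
so that $X_v\approx X_e$. By Lemma~\ref{Edge} we are done if $Z$ lies on one side of
$e$. This holds in (A). In (B), take a core $\Gamma$ in a side of $e$ as in
Proposition~\ref{Cores}(a). It belongs to the raft of $v$, so $P=X_\Gamma$ is an
$n$-plate. Apply Lemma~\ref{Jordan} to $U\cap P$. Either $P$, and with it $X_e$, lies on
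one side of $U$; or $Z\preceq P$, so that $Z$ lies on one side of $e$.

\paragraph{Case 2: $v$ is a one vertex raft.} Put $P=X_v$ and $V=U\cap P$. Suppose
first that (A) holds with $u=v$. Then $X'_{w'}$ is a $k$-plate for some
$k\ge m-1\ge n$, and $P$ is $k$-narrow. By Lemma~\ref{Subsets}, $P\approx X'_{w'}$,
which lies on one side of $e'$.

Otherwise, in (A) let $Z_0$ be the space of the edge at $v$ leading toward $u$, and in
(B) let $Z_0=Z$. In both cases $Z_0$ is $(n-1)$-narrow and $Z\sqcap P\preceq Z_0$. So
$V$ has frontier in $Z_0$. If $\theta(V)=0$ we are done. Assume $\theta(V)=1$. Then
$Z_0$ is not $(n-1)$-null, and it lies near both $V$ and $V^*$.

Now $Z$ lies near a vertex space of $X$, namely $X_u$ in (A) and $X_v$ in (B). So by
Lemma~\ref{Edge} every edge space at $v$ lies on one side of $U$. A point near $U$ and
$V^*$ is near $Z$ and $P$, hence near $Z_0$, hence near $V$. Thus an edge space at $v$
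that lies near $U$ lies near $V$. Likewise one that lies near $X-U$ lies near $V^*$. By
Lemma~\ref{Crossing}, $v$ has no walls. So all edge spaces at $v$ are $(n-1)$-null.
Since $Z_0$ is not, we are in (B), with $m=n$ and $Z\preceq P$.

Consider the $n$-plate $P'=X'_{\Gamma'}$. For an edge $e$ at $v$, let $U_e$ be the
half-space of $e$ that misses $P$. As $X_e$ is $(n-1)$-null, Lemma~\ref{Jordan} shows
that $P'$ lies on one side of $U_e$. If $P'\preceq U_e$, then $Z$ is near both $P$ and
$U_e$, so $Z\preceq X_e$ and $Z$ is $(n-1)$-null, which is false. Hence
$P'\preceq X-U_e$ for every $e$ at $v$, and so $P'\preceq P$. By Lemma~\ref{Subsets},
$P\approx P'$, which lies on one side of $e'$. This proves \eqref{OneSide} and
completes the induction.

\medskip
For the second statement, we now have $X_v\preceq X'_{v'}\preceq X_u$ for some $v'$ and
$u$. Then $d(u,v)$ is uniformly bounded, and $u$ is in the raft of $v$ because $v$ has
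depth zero. By Lemma~\ref{Rafts}, $X_u\approx X_v$. Hence $X_v\approx X'_{v'}$. \qed

\section{Vertex--Edge Rigidity}\label{VER}

\begin{theorem}[Vertex--Edge Rigidity]\label{VertexEdge}
For every $a\in\VE(T)$ there is $a'\in\VE(T')$ with $X_a\approx X'_{a'}$.
\end{theorem}

\begin{proof}
Depth zero vertices are covered by Theorem~\ref{Vertex}, and every other vertex space
is uniformly equivalent to an edge space. So consider an edge $e$. By
Lemma~\ref{TwoSides} there are depth zero vertices $u,w$, to the left and right of $e$,
with $X_e\preceq X_u\approx X'_{u'}$ and $X_e\preceq X_w\approx X'_{w'}$. Call a vertex
of $T'$ \emph{left} or \emph{right} if its space lies near the corresponding half-space
of $e$. By Theorem~\ref{Vertex}, applied to $X'$, every vertex is left or right.
Moreover $u'$ is left and $w'$ is right. So the path $[u',w']$ contains either a vertex
$a'$ that is both, or an edge $a'$ with one endpoint of each kind. Then $X'_{a'}$ is
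near both half-spaces, so $X'_{a'}\preceq X_e$. Conversely $X_e$ is near both
$X'_{u'}$ and $X'_{w'}$, so $X_e\preceq X'_{a'}$ by \eqref{Between}.
\end{proof}

\section{Tree Rigidity}\label{TR}

Let $H$ be a finitely generated group with a fixed quasi-isometry $X\to H$, by which we
regard the $X_a$ as subsets of $H$.

\begin{theorem}[Tree Rigidity]\label{Tree}
Suppose $\G$ satisfies (1) and (2), and that for all $h\in H$ and $a\in\VE(T)$ there is
$h_\#a\in\VE(T)$ with $hX_a\approx X_{h_\#a}$. Then $H$ acts cocompactly and without
inversions on a tree such that:
\begin{enumerate}
\item[(i)] every vertex or edge stabilizer is coarsely equivalent to some $X_a$;
\item[(ii)] every $X_a$ is coarsely contained in a vertex stabilizer.
\end{enumerate}
\end{theorem}

\subsection{From a spanning tree to an invariant tree}

Graphs in this subsection may have multiple edges and vertices of infinite valence.

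\begin{proposition}\label{Spanning}
Let $\Lambda$ act on a connected graph $Y$ with finitely many orbits of vertices and
edges. Suppose there are a spanning tree $T_0$, not necessarily invariant, and a number
$m$ such that, for each edge $\varepsilon$ of $T_0$, at most $m$ edges of $Y$ join the
two components of $T_0-\varepsilon$. Then $\Lambda$ acts cocompactly and without
inversions on a tree $S$, with an equivariant injection $\nu\colon V(Y)\to V(S)$, so
that:
\begin{itemize}
\item each edge stabilizer of $S$ is commensurable to an edge stabilizer of $Y$;
\item each vertex of $S$ outside the image of $\nu$ has finite valence.
\end{itemize}
\end{proposition}

For $C\subset V(Y)$, let $\delta C$ be the set of edges from $C$ to its complement
$C^*$. Call $C$ a \emph{cut} if $\delta C$ is finite, and \emph{tight} if $C$ and $C^*$
are also nonempty and connected. Let $\T$ be the set of tight cuts with
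$|\delta C|\le m$. The \emph{corners} of two sets $A,B$ are $A\cap B$, $A\cap B^*$,
$A^*\cap B$ and $A^*\cap B^*$. The sets are \emph{nested} if some corner is empty.

\begin{lemma}[Dicks--Dunwoody]\label{Nested}
Each edge lies in $\delta C$ for only finitely many $C\in\T$. There is a
$\Lambda$-invariant family $\E\subset\T$, pairwise nested and closed under complements,
such that every member of $\T$ is a finite Boolean combination of members of $\E$.
\end{lemma}

\begin{proof}
We prove the first statement by induction on $m$, for all connected graphs. It is clear
if $m=0$ or if the edge $\varepsilon$ separates $Y$. Otherwise join the endpoints of
$\varepsilon$ by a path in $Y-\varepsilon$. If $\varepsilon\in\delta C$, then $C$ is a
tight cut of $Y-\varepsilon$ whose coboundary has at most $m-1$ edges, one of them on
this path. So the induction hypothesis applies.

For a cut $C$, let $\kappa(C)$ be the number of $D\in\T$ not nested with $C$. This is
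finite. Indeed, choose a finite connected subgraph containing $\delta C$. If $\delta D$
has no edge in it, then the subgraph lies in $D$, say, and the connected set $D^*$ lies
in $C$ or in $C^*$.

Suppose $A,B\in\T$ are not nested, and consider the opposite corners $A\cap B$ and
$A^*\cap B^*$. If $D$ is nested with $A$ or with $B$, then $D$ or $D^*$ misses one of
these corners, so $D$ is nested with that corner. If $D$ is nested with both $A$ and
$B$, then one of $D,D^*$ lies in $A$ or $A^*$, and one lies in $B$ or $B^*$. It is the
same one both times, since otherwise a corner would be empty. So it lies in a corner,
and $D$ is nested with all corners. Finally, $A$ is nested with all corners but not with
$B$. Thus
\[
\kappa(A\cap B)+\kappa(A^*\cap B^*)<\kappa(A)+\kappa(B).
\]
Counting edges gives the same inequality for $|\delta|$, with $\le$ in place of $<$. Put
$\mu(C)=(|\delta C|,\kappa(C))$, ordered lexicographically. Then for either pair $P,Q$ of
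opposite corners,
\begin{equation}\label{Submodular}
\mu(P)+\mu(Q)<\mu(A)+\mu(B).
\end{equation}

Let $\E$ consist of the nonempty proper cuts $C$ with $|\delta C|\le m$ that are not
finite Boolean combinations of cuts with smaller $\mu$. This family is invariant and
closed under complements. It generates $\T$, by induction on the well-ordered values of
$\mu$. Its members are tight, because a disconnected cut is the union of finitely many
components, each with smaller coboundary.

Suppose $A,B\in\E$ are not nested, with $\mu(A)\le\mu(B)$. Call a corner \emph{small} if
its $\mu$ is less than $\mu(B)$. By \eqref{Submodular}, each opposite pair contains a
small corner. Neither $B$ nor $B^*$ is a union of two small corners. So, after exchanging
$A$ and $A^*$ if necessary, the small corners are exactly $A\cap B$ and $A\cap B^*$.
Their opposites are not small, so by \eqref{Submodular} both have $\mu$ less than
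$\mu(A)$. This contradicts $A\in\E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Spanning}]
We use the following standard construction \cite{Dun}, \cite[Chapter~II]{DD}. Take a
nested family of nonempty proper subsets of a set, closed under complements, such that
any two points are separated by only finitely many members. Then there is a canonical
tree $S$, with a map $\nu$ from the set to $V(S)$, such that taking preimages under $\nu$
is a bijection from the sides of edges of $S$ to the family. By Lemma~\ref{Nested} this
applies to $\E$.

The first statement of that lemma shows that $\T$ has finitely many orbits, and that the
stabilizer of $C\in\T$ is commensurable to the stabilizer of any edge of $\delta C$. So
$S$ is cocompact and has the required edge stabilizers. Also there is $N$ such that each
member of $\T$ is a Boolean combination of at most $N$ members of $\E$. The sides of edges
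of $T_0$ belong to $\T$ and separate the vertices of $Y$, so $\nu$ is injective.

Let $s\in V(S)$ have infinite valence. Call the preimages of the components of $S-s$
\emph{branches}. They are infinitely many disjoint members of $\E$. A Boolean combination
of $N$ members of $\E$ contains, or is disjoint from, the union of all but $N$ branches.
So each edge of $T_0$ has a side meeting at most $N$ branches. Direct the edge away from
that side. If a finite subtree of $T_0$ meets $N+1$ branches, then all edges outside it
point toward it. Hence there is a sink $t$, and each component of $T_0-t$ meets at most
$N$ branches.

Suppose $t$ lies in a branch $C$. As $\delta C$ is finite, only finitely many components
of $T_0-t$ meet $C^*$. Then $C^*$ meets only finitely many branches, which is absurd. So
$t$ lies in no branch, that is, $\nu(t)=s$. Finally, subdivide $S$ to remove inversions.
\end{proof}

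\subsection{Proof of the Tree Rigidity Theorem}\label{TreeProof}

\paragraph{Step 1: Each $X_a$ is coarsely equivalent to a subgroup.} Translations
preserve coarse inclusion. So $h_\#$ preserves depth, and by Lemma~\ref{Induced} it
restricts to a uniform quasi-isometry from each raft $R$ to a raft $h_\#R$. Since
$(gh)_\#$ is uniformly close to $g_\#h_\#$, the group $H$ acts on the set of rafts and on
the set of ends of rafts.

Let $v$ be a vertex of a raft $R$. If $R=\{v\}$, put $\xi=R$. Otherwise fix an edge $e$
of $R$ at $v$, and let $\xi$ be the set of ends of $R$ on one side of $e$. In this second
case there is a uniform $\rho$ such that $h\xi$ is the set of ends of a union of
components of $h_\#R-N_\rho(h_\#v)$. This is because $h^{-1}_\#$ takes a line that stays
far from $h_\#v$ to a coarse path that stays far from $e$. Let $J$ be the stabilizer of
$\xi$. We show that $J\ceq X_v$.

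If $h\in X_v$ then $1\in h^{-1}X_v$, so there are only finitely many possibilities for
$h^{-1}_\#v$. Rafts have bounded valence, so there are only finitely many for
$h^{-1}\xi$. Thus $X_v$ lies in finitely many right cosets of $J$, and $X_v\csub J$.

If $h\in J$, then $h_\#v$ lies in $R$, within a bounded distance of $v$. For if it were
far from $v$, bushiness would give a line in $R$ through $e$ that misses
$N_\rho(h_\#v)$. Exactly one end of this line is in $\xi$, but both or neither are in
$h\xi$. Hence $JX_v\csub X_v$ by Lemma~\ref{Rafts}, and so $J\csub X_v$.

Every remaining $X_a$ is coarsely equivalent to an edge space $X_e$. By
Lemma~\ref{TwoSides}, $X_e$ is coarsely contained in depth zero vertex spaces on both
sides of $e$. These are coarsely equivalent to subgroups $J$ and $L$. Then
$X_e\ceq J\cap L$, by \eqref{Between} and Lemma~\ref{Subgroups}.

\paragraph{Step 2: A graph on which $H$ acts.} Translating a point of $X_a$ to the
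identity, we find $a_1,\dots,a_k$ such that every $X_a$ is uniformly equivalent to some
$hX_{a_i}$. Choose subgroups $J_i\ceq X_{a_i}$ and put $\V=\coprod_iH/J_i$. Each $x\in\V$
is a subset of $H$, with stabilizer $H_x\ceq x$, and a ball meets only boundedly many of
these subsets. Each $x$ is uniformly equivalent to some $X_a$, whose depth we assign to
$x$. Conversely each $X_a$ is uniformly equivalent to some $x$.

Only boundedly many $X_a$ pass near a given point. So after listing each $J_i$
sufficiently often, we can assign distinct elements $x\approx X_a$ to distinct $a$. We
then regard $\VE(T)$ as a subset of $\V$. Enlarge the barycentric subdivision of $T$ to a
tree $T^+$ with vertex set $\V$, by attaching each remaining $x$ as a leaf to some $a$
with $X_a\approx x$. By \eqref{Between},
\begin{equation}\label{BetweenPlus}
x\sqcap y\preceq z\quad\text{if $z$ is on the path from $x$ to $y$ in $T^+$.}
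\end{equation}

Let $Y$ be the graph on $\V$ that joins distinct $x,y$ whenever $x\subset N_r(y)$. Here
$r$ is chosen so large that $T^+\subset Y$, and we write edges as $xy$ in this order. For
any $r'$, the pairs $(x,y)$ with $x\subset N_{r'}(y)$ fall into finitely many $H$-orbits,
as one sees by translating a point of $x$ to the identity. So $Y$ has finitely many orbits
of edges. The stabilizer of an edge $xy$ is commensurable to $H_x$, because $x$ lies in
$N_r(y)$ for only finitely many $y$.

A \emph{$j$-flotilla} is a component of the subforest of $T^+$ spanned by the vertices of
depth at most $j$. If $xy$ is an edge of $Y$, then $x\preceq z$ for every $z$ on the path
from $x$ to $y$ in $T^+$. So these vertices have depth at most that of $x$. Hence the
$j$-flotillas are also the vertex sets of the components of the subgraph of $Y$ spanned by
depth at most $j$. In particular $H$ permutes them. The stabilizer $H_F$ of a flotilla $F$
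acts with finitely many orbits of vertices and edges on the subgraph $Y_F$ that $F$ spans.

\paragraph{Step 3: Induction on depth.} We claim that for each $j$-flotilla $F$, the group
$H_F$ acts cocompactly and without inversions on a tree $S_F$ such that:
\begin{itemize}
\item each vertex or edge stabilizer is commensurable to $H_x$ for some $x\in F$;
\item each $H_x$ with $x\in F$ fixes a vertex.
\end{itemize}
When $j$ is the depth of $\G$ we have $F=\V$, and this is the theorem. There are no
$(-1)$-flotillas, so the induction starts vacuously.

Contract each $(j-1)$-flotilla in $Y_F$ to a point, discarding the edges inside it. We
obtain a graph $\bar Y$, with a spanning tree $\bar T$ coming from $T^+$. In every edge
$xy$ of $\bar Y$, the vertex $x$ has depth $j$.

We check the hypothesis of Proposition~\ref{Spanning}. An edge $\varepsilon$ of $\bar T$
has an endpoint $z$ of depth $j$. If an edge $xy$ of $\bar Y$ joins the components of
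$\bar T-\varepsilon$, then $x\preceq z$ by \eqref{BetweenPlus}. The depths are equal, so
$x\ceq z$. Such pairs $(x,z)$ fall into finitely many orbits, so $z\preceq x\preceq y$.
Thus $x$ and $y$ both pass near any chosen point of $z$, and there are only boundedly many
such edges.

Proposition~\ref{Spanning} now gives an $H_F$-tree $\bar S$. Its vertices $\nu(B)$, where
$B$ is a $(j-1)$-flotilla, have stabilizer $H_B$. Its vertices $\nu(x)$, where $x$ has
depth $j$, have stabilizer $H_x$. Every other vertex or edge stabilizer is commensurable
to $H_x$ for some $x\in F$ of depth $j$.

It remains to replace each vertex $\nu(B)$ by the tree $S_B$. Let $L\le H_B$ be the
stabilizer of an edge of $\bar S$ at $\nu(B)$. We must find a vertex of $S_B$ fixed by
$L$. We have $L\ceq x$ for some $x\in F-B$. Also $L\csub\bigcup_{y\in B}y$, because this
union is $H_B$-invariant. Let $z$ be the vertex of $B$ closest to $x$ in $T^+$. Then
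$L\csub z$ by \eqref{BetweenPlus}, so a finite index subgroup of $L$ lies in $H_z$. By
induction $L$ has a finite orbit in $S_B$, and therefore fixes a vertex.

Take one $B$ in each $H_F$-orbit and replace $\nu(B)$ by $S_B$. Attach one edge from each
$H_B$-orbit at $\nu(B)$ to a vertex of $S_B$ fixed by its stabilizer, and extend
equivariantly. The resulting tree $S_F$ has the claimed properties. \qed

\section{Main Theorems}\label{Main}

\begin{proof}[Proof of Theorem~\ref{Classes}]
Apply Theorem~\ref{VertexEdge} to $f$ and to a coarse inverse, and then apply
Lemma~\ref{Induced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QI}]
Let $H$ be quasi-isometric to $X$. Left translations of $H$ give uniform quasi-isometries
of $X$. By Theorem~\ref{Classes} they satisfy the hypothesis of Theorem~\ref{Tree}, which
gives an $H$-tree $S$. Suppose an edge of $S$ has endpoints in different orbits and has
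the same stabilizer as one of them. Then collapse its orbit. The new vertex has the
stabilizer of the other endpoint, so (i) and (ii) persist. After finitely many collapses
the quotient graph of groups $\G'$ is irreducible. We verify the remaining hypotheses for
$\G'$.

\paragraph{Hypotheses (1), (3) and (5).} By (i), each vertex or edge group of $\G'$ is
coarsely equivalent in $H$ to some $X_a$. It is therefore coarsely connected, hence
finitely generated, and it is quasi-isometric to $G_a$. So it has coarse finite type, and
in particular is finitely presented. Let $X'\to S$ be the Bass--Serre tree of spaces. By
(i), $\G'$ has finite depth. By (i) and (ii), the depth zero spaces of $X$ and of $X'$
represent the same coarse equivalence classes. This gives (3) and matches the rafts of $S$
with those of $T$.

\paragraph{Hypothesis (2).} The spaces of $X'$ fall into finitely many $H$-orbits, and
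each space of $X$ is uniformly equivalent to a translate of one of $X_{a_1},\dots,X_{a_k}$.
So the matching of depth zero spaces is uniform in both directions. By
Lemma~\ref{Induced}, corresponding rafts are quasi-isometric. Thus no raft of $S$ is a
line, and one vertex rafts correspond to one vertex rafts.

\paragraph{Hypothesis (4).} Let $s\in S$ and $v\in T$ be corresponding one vertex rafts, of
dimension $n$. We claim:
\begin{itemize}
\item[($*$)] each edge space at either of $s,v$ is coarsely contained in an edge space at
the other.
\end{itemize}
Indeed, by Lemma~\ref{TwoSides} an edge space $X_e$ at $v$ is coarsely contained in a
second depth zero vertex space. So it is coarsely contained in $X'_s$ and in some $X'_t$
with $t\ne s$. By \eqref{Between} it is coarsely contained in the space of the first edge
from $s$ to $t$. The other direction is the same, since Lemma~\ref{TwoSides} uses
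only~(1).

Let $\sigma$ be an edge at $s$, and choose $e$ at $v$ with $X'_\sigma\csub X_e$. Both
spaces are $(n-1)$-narrow. Suppose that $X'_\sigma$ coarsely separates $X'_s$, or that it
is a wall. Then it is not $(n-1)$-null. In the first case this follows from
Lemma~\ref{Jordan} applied to a deep component, and in the second from
Lemma~\ref{Duality}. So $X'_\sigma\ceq X_e$ by Lemma~\ref{Subsets}, and $X_e$ is a wall by
Proposition~\ref{Cores}(d). Hence separating edge spaces at $s$ are walls, and every wall
at $s$ is coarsely equivalent to a wall at $v$. Conversely, for a wall $X_e$ at $v$, ($*$)
gives $X_e\csub X'_\sigma\csub X_{e_1}$ with $\sigma$ at $s$ and $e_1$ at $v$. These are
equivalences by Lemma~\ref{Subsets}. So the walls at $s$ and at $v$ represent the same
classes.

If $\epsilon_v$ is empty, so is $\epsilon_s$. Otherwise $\epsilon_v$ is connected, and it
is infinite because incident edge groups have infinite index in $G_v$. So each wall at $v$
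has a neighbor and is therefore crossed by some edge space at $v$. By ($*$), two coarsely
equivalent walls at $s$ are crossed by a common edge space at $s$, so they are adjacent.
By ($*$) again, distinct walls at $s$ are adjacent whenever they are equivalent to
adjacent walls at $v$. Hence $\epsilon_s$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PDgraphs}]
In a finite graph of coarse $\PD$ groups, dimension increases along every strict coarse
inclusion of vertex and edge spaces, by Lemmas~\ref{Subsets} and~\ref{Duality}. So the
depth is finite. Coarse $\PD$ groups have coarse finite type, and being coarse $\PD$ is a
quasi-isometry invariant. Now apply Theorems~\ref{QI} and~\ref{Classes}.
\end{proof}

\begin{thebibliography}{MSW11}

\bibitem[Ber68]{Ber}
G.~M. Bergman, \emph{On groups acting on locally finite graphs}, Ann. of Math.
\textbf{88} (1968), 335--340.

\bibitem[DD89]{DD}
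W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge Studies in
Advanced Mathematics, vol.~17, Cambridge University Press, 1989.

\bibitem[DK15]{DK}
M.~J. Dunwoody and B.~Kr\"on, \emph{Vertex cuts}, J. Graph Theory \textbf{80} (2015),
136--171.

\bibitem[Dun79]{Dun}
M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc.
London Math. Soc. \textbf{38} (1979), 193--215.

\bibitem[FM99]{FM99}
B.~Farb and L.~Mosher, \emph{Quasi-isometric rigidity for the solvable Baumslag--Solitar
groups, II}, Invent. Math. \textbf{137} (1999), 613--649.

\bibitem[FM00]{FM00}
B.~Farb and L.~Mosher, \emph{On the asymptotic geometry of abelian-by-cyclic groups}, Acta
Math. \textbf{184} (2000), 145--202.

\bibitem[FS96]{FS}
B.~Farb and R.~Schwartz, \emph{The large-scale geometry of Hilbert modular groups}, J.
Differential Geom. \textbf{44} (1996), 435--478.

\bibitem[KK05]{KK}
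M.~Kapovich and B.~Kleiner, \emph{Coarse Alexander duality and duality groups}, J.
Differential Geom. \textbf{69} (2005), 279--352.

\bibitem[KL97]{KL}
M.~Kapovich and B.~Leeb, \emph{Quasi-isometries preserve the geometric decomposition of
Haken manifolds}, Invent. Math. \textbf{128} (1997), 393--416.

\bibitem[Kr\"o10]{Kro}
B.~Kr\"on, \emph{Cutting up graphs revisited -- a short proof of Stallings' structure
theorem}, Groups Complex. Cryptol. \textbf{2} (2010), 213--221; arXiv:1003.1096.

\bibitem[Mar18]{Mar}
A.~Margolis, \emph{Quasi-isometry invariance of group splittings over coarse Poincar\'e
duality groups}, Proc. London Math. Soc. \textbf{116} (2018), 1406--1456;
arXiv:1702.04225.

\bibitem[MSW03]{MSW1}
L.~Mosher, M.~Sageev, and K.~Whyte, \emph{Quasi-actions on trees I. Bounded valence}, Ann.
of Math. \textbf{158} (2003), 115--164.

\bibitem[MSW11]{MSW2}
L.~Mosher, M.~Sageev, and K.~Whyte, \emph{Quasi-actions on trees II: Finite depth
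Bass--Serre trees}, Mem. Amer. Math. Soc. \textbf{214} (2011), no.~1008;
arXiv:math/0405237.

\bibitem[Pap05]{Pap05}
P.~Papasoglu, \emph{Quasi-isometry invariance of group splittings}, Ann. of Math.
\textbf{161} (2005), 759--830.

\bibitem[Pap07]{Pap07}
P.~Papasoglu, \emph{Group splittings and asymptotic topology}, J. Reine Angew. Math.
\textbf{602} (2007), 1--16.

\bibitem[Roe03]{Roe}
J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series, vol.~31, Amer.
Math. Soc., 2003.

\bibitem[Sta68]{Sta}
J.~Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math.
\textbf{88} (1968), 312--334.

\bibitem[SW79]{SW}
P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory}, Homological group
theory, London Math. Soc. Lecture Notes, vol.~36, 1979, pp.~137--203.

\bibitem[TW93]{TW}
C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin.
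Theory Ser. B \textbf{58} (1993), 248--268.

\end{thebibliography}

\end{document}
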